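\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ee}{\mathbf e}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Irreducibility of Bernoulli polynomials of the second kind]
{Congruences and irreducibility\\ for Bernoulli polynomials of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

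\keywords{Bernoulli polynomials of higher order; irreducibility; Newton polygons; Cartier operator}
\subjclass[2020]{11R09 (11B68, 11S05, 12E05)}

\begin{abstract}
We prove that the Bernoulli polynomial $B_m^{(m)}(x)$ of degree $m$ and order $m$,
divided by $2x-m$ when $m$ is odd, is irreducible over $\Q$ for all $m\le Y$ with at most
$O(Y^{1-1/350})$ exceptions. Irreducibility was known for slightly more than one fifth of all
degrees, by a theorem of Adelberg and Filaseta. The proof rests on congruences modulo $p$ and
$p^2$ which hold when the sum of the base $p$ digits of $m$ is large.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

Integrating the falling factorial $(t)_m=t(t-1)\cdots(t-m+1)$ over an interval of length one
gives the Bernoulli polynomials of the second kind,
\begin{equation}
\label{def}
b_m(x)=\int_x^{x+1}(t)_m\,dt,
\qquad
\sum_{m=0}^\infty b_m(x)\frac{t^m}{m!}=\frac{t\,(1+t)^x}{\log(1+t)} .
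\end{equation}
They are also called Cauchy polynomials, and the numbers $b_m(0)/m!$ are the coefficients of
Gregory's quadrature formula. In terms of N\"orlund's Bernoulli polynomials of order $l$,
\begin{equation}
\label{norlund}
\sum_{n=0}^\infty B_n^{(l)}(x)\frac{t^n}{n!}=\Big(\frac t{e^t-1}\Big)^l e^{xt},
\end{equation}
one has $b_m(x)=B_m^{(m)}(x+1)$, see \cite{No}. For odd $m$ a symmetry forces the factor
$2x-m$ of $B_m^{(m)}(x)$. The problem is to decide whether these polynomials factor in any other
way over~$\Q$.

Adelberg \cite{A1,A2} determined how the powers of a prime $p$ enter the denominators of the
coefficients of $B_n^{(l)}(x)$, and derived restrictions on the degrees of the irreducible
factors. Adelberg and Filaseta \cite{AF} proved that Eisenstein's criterion gives the
irreducibility of $B_m^{(m)}(x)$ for asymptotically more than one fifth of all $m$. To our
knowledge this has remained the best result on the problem. Filaseta and Luckner \cite{FL} obtained
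the proportion one third for the analogous Euler polynomials, again by Eisenstein's criterion.

In this paper we show that the true proportion is one. Apart from the forced linear factor,
$B_m^{(m)}(x)$ is irreducible for all $m\le Y$ outside a set of $O(Y^{1-1/350})$ integers, see
Theorem~\ref{thm main}. The result is unconditional and covers both parities. We do not prove
irreducibility for every~$m$.

We work with primes $p$ for which $m$ has $J+1$ digits in base $p$, with sum $J(p-1)+s$, where
$1\le s\le p-2$. For such a prime we prove the congruence
\begin{equation}
\label{intro cong}
p^J\,b_m(x)\equiv c\cdot B_s^{(m)}(x+1)^{p^J}\pmod p,\qquad c\in\Z_p^\times .
\end{equation}
So the $p$-adically integral roots of $b_m$ lie in at most $s$ residue discs, typically
$p^J$ to a disc. A second congruence describes how $p^Jb_m$ changes modulo $p^2$ when $m$ is
shifted by a multiple of $p(p-1)$. When $s$ is small and $J\ge5$, it implies that for most $m$
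the roots in one disc are all conjugate. The exception is the disc of the forced root, which is
treated with the Cartier operator.

As a consequence, the degree of a small rational factor of $b_m$ has to be close to a power of
$p$, hence close to a power of $m^{1/(J+1)}$. Three-digit expansions of $m$ show that all
irreducible factors but one have total degree $O(m^{7/9})$. Six-digit and seven-digit expansions
then put incompatible conditions on this total degree, unless it is zero.

Some ingredients are known. Lemma \ref{lem infty} is a case of Adelberg's description of the
denominators, and we include its short proof. The uniformizer used in Section \ref{sec 3} is
Dwork's \cite{D1}, and the factorization of a truncated series into Frobenius twists follows the
pattern of his congruences \cite{D2}. Sun and Wan \cite{SW} found Bernoulli polynomials of higher
order in the residues of Fleck quotients, which are close relatives of the values of
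\eqref{intro cong} at integers.

Section \ref{sec 2} contains bounds for the roots. The two congruences are proved in Section
\ref{sec 3} and applied in Section \ref{sec 4} to the factorization over $\Q_p$. In Section
\ref{sec 5} we show that almost every $m$ has many primes of the required kind. The irreducibility
theorem is proved in Section \ref{sec 6}.

\section{Roots}
\label{sec 2}

\subsection{Notation}

Define rational numbers $G_i$ by $t/\log(1+t)=\sum_{i\ge0}G_it^i$. Formula \eqref{def} gives
\begin{equation}
\label{basic}
b_m(x)=\sum_{j=0}^m\frac{m!}{j!}\,G_{m-j}\,(x)_j,
\qquad
b_m'(x)=m\,(x)_{m-1}.
\end{equation}
The polynomial $b_m$ is monic and satisfies $b_m(x_m-y)=(-1)^mb_m(x_m+y)$, where
\[
x_m=m/2-1 .
\]
Put $b_m^*(x)=b_m(x)$ for even $m$, and $b_m^*(x)=b_m(x)/(x-x_m)$ for odd $m$.

For each prime $\ell$ we fix an extension $v_\ell$ of the $\ell$-adic valuation to
$\overline\Q$, with $v_\ell(\ell)=1$. All implied constants are absolute unless a dependence is
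indicated.

\subsection{Size of the roots}

\begin{lem}
\label{lem roots}
The roots $\alpha$ of $b_m$ are real and simple, and $|\alpha-x_m|<m/2$. For every prime $\ell$
we have $v_\ell(\alpha)\ge-1/(\ell-1)$, and $v_\ell(\alpha)\ge0$ if $\ell>m+1$.
\end{lem}

\begin{proof}
By \eqref{def}, the $m+1$ numbers $b_m(-1),b_m(0),\dots,b_m(m-1)$ alternate in sign. This proves
the first statement. The coefficient of $t^i$ in $\log(1+t)/t$ has valuation at least
$-i/(\ell-1)$, so the same is true of $G_i$. If $v_\ell(\alpha)<-1/(\ell-1)$, then at $x=\alpha$
the term $j=m$ in \eqref{basic} has smaller valuation than all the others, and $b_m(\alpha)\ne0$.
If $\ell>m+1$, then $b_m\in\Z_\ell[x]$ by \eqref{def}.
\end{proof}

\begin{cor}
\label{cor deep}
Let $m\ge2$, and let $D\in\Q[x]$ be a monic divisor of $b_m^*$ of degree $k$. Denote by $\nu_p$
the number of roots $\alpha$ of $D$ with $v_p(\alpha-x_m)\ge1/2$. Then
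\[
\sum_p\nu_p\log p\ll k\log m .
\]
\end{cor}

\begin{proof}
The roots of $b_m$ are simple and symmetric about $x_m$, so $D(x_m)\ne0$. The product formula and
Lemma \ref{lem roots} give
\[
k\log m\ge\log|D(x_m)|=\sum_\ell\sum_\alpha v_\ell(\alpha-x_m)\log\ell
\ge\frac12\sum_p\nu_p\log p-k\sum_{\ell\le m+1}\frac{\log\ell}{\ell-1}.
\]
The last sum is $O(\log m)$ by Mertens' theorem.
\end{proof}

\section{Congruences}
\label{sec 3}

In Sections \ref{sec 3} and \ref{sec 4}, $p$ is an odd prime, $v=v_p$, and $\sigma(j)$ is the sum
of the base $p$ digits of $j$. Recall that $v(j!)=(j-\sigma(j))/(p-1)$.

\subsection{A trace formula}

Let $\zeta$ be a primitive $p$th root of unity, $\pi=\zeta-1$ and $\cO=\Z_p[\zeta]$. Let $\Tr$ be
the trace from $\Q_p(\zeta)$ to $\Q_p$, applied to polynomials coefficientwise.

\begin{lem}
\label{lem G}
We have $G_i=-\Tr(\zeta\pi^{-i})+R_i$, where $v(R_i)\ge-i/(p(p-1))$. Moreover,
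$v(G_i)\ge-\fl{i/(p-1)}$, with equality if $p-1$ divides $i$.
\end{lem}

\begin{proof}
Put $z=(1+t)^p-1$. Then
\[
\frac t{\log(1+t)}=\frac{pt}{\log(1+z)}=\frac{pt}z+\sum_{j\ge1}pt\,G_j\,z^{j-1}.
\]
The rational function $pt/z$ vanishes at infinity. Its poles are simple and are the conjugates
of $\pi$, and the residue at $\pi$ is $\zeta\pi$. Hence its coefficient of $t^i$ is
$-\Tr(\zeta\pi^{-i})$.

Give a monomial $at^i$ the weight $v(a)+i/(p(p-1))$. All monomials of $z$ have weight at least
$1/(p-1)$, and $v(G_j)\ge-j/(p-1)$ by the proof of Lemma \ref{lem roots}. So all monomials of the
last sum have nonnegative weight. This is the bound for $R_i$.

Finally, let $i=a(p-1)$ with $a\ge1$. Then $(-p)^a\zeta\pi^{-i}\equiv1\pmod\pi$, so the trace of
this element is a unit. Since $v(R_i)>-a$, we get $v(G_i)=-a$.
\end{proof}

The ring $\cO$ has a uniformizer $\varpi$ such that
\begin{equation}
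\label{varpi}
\varpi^{p-1}=-p,\qquad \zeta\equiv\sum_{i=0}^{p-1}\frac{\varpi^i}{i!}\pmod{\varpi^p}.
\end{equation}
Every $Z\in\cO[x]$ can be written uniquely as $\sum_{i=0}^{p-2}[Z]_i\,\varpi^i$ with
$[Z]_i\in\Z_p[x]$. For $0\le s\le p-2$ we have $\Tr(\varpi^{-s}Z)=(p-1)[Z]_s$, and $[Z]_s$ modulo
$p$ depends only on $Z$ modulo $\varpi^{s+1}$.

Put $u=\pi/\varpi$, and consider the truncated binomial series
\[
T_m(x)=\sum_{j=0}^m\frac{\pi^j}{j!}\,(x)_j .
\]
Its $j$th term is divisible by $\varpi^{\sigma(j)}$. In particular, $T_m\in\cO[x]$.

\begin{thm}
\label{thm trace}
Let $\sigma(m)=J(p-1)+s$ with $0\le s\le p-2$, and put
\[
H_m(x)=\big[\zeta u^{-m}T_m(x)\big]_s .
\]
Then $p^Jb_m\equiv c_mH_m\pmod{p^J\Z_p[x]}$ for some $c_m\in\Z_p^\times$.
\end{thm}

\begin{proof}
By Lemma \ref{lem G} we have $i!\,R_i\in\Z_p$. Therefore \eqref{basic} gives
\[
b_m\equiv-m!\,\Tr(\zeta\pi^{-m}T_m)\pmod{\Z_p[x]}.
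\]
Write $m=a(p-1)+s$. Then $\pi^{-m}=(-p)^{-a}\varpi^{-s}u^{-m}$ and $v(m!)=a-J$, and the theorem
follows.
\end{proof}

\subsection{Congruence modulo $p$}

\begin{defn}
Let $J\ge1$ and $1\le s\le p-2$. The pair $(m,p)$ is called \emph{full of type $(J,s)$} if
$m<p^{J+1}$ and $\sigma(m)=J(p-1)+s$.
\end{defn}

For a full pair we write $m=n_0+n_1p+\dots+n_Jp^J$ in base $p$ and put $d_i=p-1-n_i$. Then
\begin{equation}
\label{sum d}
d_0+d_1+\dots+d_J=p-1-s .
\end{equation}
In particular, every digit $n_i$ is at least $s$.

Define $A_s(l,y)=B_s^{(l)}(y+l/2)$. By \eqref{norlund},
\begin{equation}
\label{A}
\sum_{s\ge0}A_s(l,y)\frac{t^s}{s!}=w(t)^{-l}e^{yt},\qquad w(t)=\frac{\sinh(t/2)}{t/2}.
\end{equation}
The polynomial $A_s$ is monic of degree $s$ in $y$ and has the parity of $s$. For $s\le p-2$ it
lies in $\Z_p[l,y]$.

\begin{thm}
\label{thm p}
If $(m,p)$ is full of type $(J,s)$, then
\[
s!\,H_m(x)\equiv A_s\big(m,x^{p^J}-x_m\big)\equiv A_s(m,x-x_m)^{p^J}\pmod p .
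\]
\end{thm}

\begin{proof}
We calculate modulo $\varpi^{s+1}$, which divides $p$. Power series evaluated at $\varpi$ or $\pi$
are understood to be truncated after degree $s$.

Only the terms with $\sigma(j)\le s$ contribute to $T_m$. Every $j=j_0+j_1p+\dots+j_Jp^J$ with
$\sigma(j)\le s$ does occur, since $j\le sp^J\le m$. We have the following congruences modulo $p$:
\[
\frac{j!}{(-p)^{v(j!)}}\equiv j_0!\cdots j_J!,
\qquad
u^j\equiv u^{j_0},
\qquad
(x)_j\equiv(x)_{j_0}\prod_{i=1}^J\big(x^{p^i}-x^{p^{i-1}}\big)^{j_i}.
\]
The first is the iterated form of Wilson's theorem. The second holds because
$u\equiv1\pmod\varpi$, and the third because $(x)_p\equiv x^p-x$. Also
$\varpi^j=(-p)^{v(j!)}\varpi^{\sigma(j)}$. Hence the sum over $j$ factors, and by \eqref{varpi},
\[
T_m(x)\equiv(1+\pi)^x\prod_{i=1}^J\exp\big(\varpi(x^{p^i}-x^{p^{i-1}})\big)
\equiv\exp\big(\varpi x^{p^J}\big).
\]
Since $u\equiv e^{\varpi/2}w(\varpi)$, we obtain
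\begin{equation}
\label{main series}
\zeta u^{-m}T_m(x)\equiv w(\varpi)^{-m}\exp\big(\varpi(x^{p^J}-x_m)\big)\pmod{\varpi^{s+1}}.
\end{equation}
Comparison with \eqref{A} proves the theorem.
\end{proof}

Theorems \ref{thm trace} and \ref{thm p} together give \eqref{intro cong}.

\begin{example}
The pair $(5,3)$ is full of type $(1,1)$. We have
$b_5=x^5-\frac{15}2x^4+\frac{55}3x^3-15x^2+\frac94$, and
$3b_5\equiv x^3\equiv(x-\frac32)^3\pmod 3$.
\end{example}

\subsection{Congruence modulo $p^2$}

A \emph{block} is a set of $p^3$ consecutive integers $m$ with the same value of $\fl{m/p^3}$.

\begin{thm}
\label{thm p2}
Let $(m,p)$ and $(m',p)$ be full of type $(J,s)$ with $J\ge5$. Assume that $m$ and $m'$ lie in the
same block and that $m'=m+\lambda p(p-1)$ with $\lambda\in\Z$. Then
\[
s!\,\big(H_{m'}(x)-H_m(x)\big)\equiv
-\lambda p\,\frac{\partial A_s}{\partial l}\big(m,x^{p^J}-x_m\big)\pmod{p^2}.
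\]
\end{thm}

\begin{proof}
Every $j$ in the block satisfies $\sigma(j)\ge\sigma(m)-3(p-1)\ge2(p-1)$. Hence
$T_{m'}\equiv T_m\pmod{p^2}$.

Write $u=\zeta^{(p+1)/2}\omega$. By \eqref{varpi} we have $\omega\equiv w(\varpi)\pmod{\varpi^{s+1}}$,
so $\omega\equiv1\pmod{\varpi^2}$. On $1+\varpi^2\cO$ the $p$-adic logarithm is an isometry, with the
exponential as its inverse. Since $\zeta^p=1$, we get
\[
u^{m-m'}=\exp\big(-\lambda p(p-1)\log\omega\big)\equiv1+\lambda p\log\omega\pmod{p^2}.
\]
Therefore
\[
H_{m'}-H_m\equiv\lambda p\,\big[\zeta u^{-m}T_m\log\omega\big]_s\pmod{p^2}.
\]
The terms $(\omega-1)^i/i$ with $i\ge p$ are divisible by $\varpi^p$. So $\log\omega$ is congruent
modulo $\varpi^{s+1}$ to the truncated series $\log w(t)$ at $t=\varpi$. Now apply
\eqref{main series}, and compare with the derivative of \eqref{A} with respect to $l$.
\end{proof}

\section{Factors over $\Q_p$}
\label{sec 4}

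\subsection{Nonintegral roots}

\begin{lem}[{cf.\ \cite{A1,A2}}]
\label{lem infty}
Let $(m,p)$ be full of type $(J,s)$. Then $b_m$ has exactly $sp^J$ roots of nonnegative valuation.
Its other roots are the roots of $J$ irreducible polynomials over $\Q_p$, of degrees
\[
e_i=(p-1)\,p^i\,(1+d_0+\dots+d_i),\qquad i=0,\dots,J-1 .
\]
\end{lem}

\begin{proof}
By \eqref{basic} and Lemma \ref{lem G}, the coefficient of $(x)_j$ in $p^Jb_m$ has valuation at least
\[
J+v(m!)-v(j!)-\Big\lfloor\frac{m-j}{p-1}\Big\rfloor=\Big\lceil\frac{\sigma(j)-s}{p-1}\Big\rceil\ge0,
\]
with equality if $j\equiv m\pmod{p-1}$.

For $0\le i\le J$, obtain $m_i$ from $m$ by replacing the digits $n_0,\dots,n_{i-1}$ with zeros
and the digit $n_i$ with $p-1-d_0-\dots-d_i$. Then $\sigma(m_i)=(J-i)(p-1)+s$, and
$\sigma(j)>\sigma(m_i)$ for $m_i<j\le m$. Hence the reduction of $p^Jb_m$ modulo $p^{J-i+1}$ has
degree $m_i$.

We have $m_0=m$, $m_J=sp^J$, $m_i-m_{i+1}=e_i$ and $e_0<\dots<e_{J-1}$. So the ascending part of the
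Newton polygon of $p^Jb_m$ has the vertices $(m_i,J-i)$. Each side has height one and therefore
corresponds to an irreducible factor.
\end{proof}

\subsection{Noncentral discs}

We call the residue disc $\{v(x-x_m)>0\}$ \emph{central}.

\begin{defn}
\label{def E}
A full pair $(m,p)$ of type $(J,s)$ is called an \emph{Eisenstein pair} if
\begin{enumerate}
\item[\textup{(i)}] the reduction of $A_s(m,y)$ has only simple roots in $\overline\F_p$\textup;
\item[\textup{(ii)}] $H_m(\xi)\not\equiv0\pmod{p^2}$ whenever $\xi$ is the Teichm\"uller lift of a
root of $H_m\bmod p$ and $\xi$ is not in the central disc.
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem Eis}
Let $(m,p)$ be an Eisenstein pair with $J\ge2$. Then every integral root of $b_m$ outside the
central disc has degree at least $p^J$ over $\Q_p$. If $m$ is even, the central disc contains no
root of $b_m$.
\end{lem}

\begin{proof}
Suppose that the root lies in the disc of $\xi$. By Theorems \ref{thm trace} and \ref{thm p} and
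Hensel's lemma, the roots in this disc are those of a monic factor congruent to $(x-\xi)^{p^J}$,
defined over an unramified extension of $\Q_p$. By (ii) this factor is an Eisenstein polynomial
in $x-\xi$.

If $m$ is even, then so is $s$. The polynomial $A_s(m,y)$ is then even in $y$, and (i) shows that
its reduction does not vanish at $0$.
\end{proof}

\begin{lem}
\label{lem Hermite}
Let $2\le s\le p-2$. For all $l\in\F_p$ with at most $s^2$ exceptions, the roots of $A_s(l,y)$ in
$\overline\F_p$ are simple, and $\partial A_s/\partial l$ vanishes at none of the nonzero roots.
\end{lem}

\begin{proof}
Give $y$ the weight $1$ and $l$ the weight $2$. By \eqref{A}, all monomials of $A_s$ have weight at
most $s$. The part $h_s(l,y)$ of weight $s$ is $s!$ times the coefficient of $t^s$ in
$\exp(yt-lt^2/24)$. Thus $h_s(12,y)$ is the Hermite polynomial $\mathit{He}_s(y)$. The relations
\[
\mathit{He}_s'=s\,\mathit{He}_{s-1},\qquad \mathit{He}_{n+1}=y\,\mathit{He}_n-n\,\mathit{He}_{n-1}
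\]
show that its roots in $\overline\F_p$ are simple. By Euler's identity
$2l\,\partial_lh_s+y\,\partial_yh_s=s\,h_s$, the polynomial $\partial_lh_s(12,y)$ vanishes at none of
its nonzero roots.

Put $A_s^*=A_s$ for even $s$ and $A_s^*=A_s/y$ for odd $s$. The resultants
\[
\Res_y(A_s,\partial_yA_s),\qquad \Res_y(A_s^*,\partial_lA_s)
\]
are polynomials in $l$ of degree at most $s^2/2$. Their parts of the largest possible weight are the
corresponding resultants for $h_s$, which are nonzero modulo $p$ by the above. So together they have at
most $s^2$ zeros in $\F_p$.
\end{proof}

\begin{thm}
\label{thm count E}
Let $J\ge5$ and $2\le s\le p-2$. Every block contains $O(s^2p)$ integers $m$ for which $(m,p)$ is full
of type $(J,s)$ but is not an Eisenstein pair.
\end{thm}

\begin{proof}
The integers in question satisfy $m\equiv s\pmod{p-1}$. They lie in $p$ classes modulo $p(p-1)$, one
for each residue modulo $p$. Each class has at most $p+2$ members in the block. The exceptional
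residues of Lemma \ref{lem Hermite} account for at most $s^2(p+2)$ integers.

Consider any other class. Condition (i) of Definition \ref{def E} holds for it. The points $\xi$ in
(ii) depend only on the class, and there are at most $s$ of them. Fix one member $m$ of type $(J,s)$
and write the others as $m'=m+\lambda p(p-1)$. By Theorem \ref{thm p2} and Lemma \ref{lem Hermite},
the residue of $H_{m'}(\xi)/p$ is a nonconstant affine function of $\lambda\bmod p$. It vanishes for
at most two members of the class. So at most $2s$ members violate (ii), and these classes account
for at most $2sp$ integers.
\end{proof}

\subsection{The central disc}

For an integer $\mu\ge0$ write
\[
q_\mu(y)=\prod_{i=0}^{\mu-1}\Big(y+\frac{\mu-1}2-i\Big)=\sum_{j\ge0}\kappa_j(\mu)\,y^{\mu-2j}.
\]

\begin{lem}
\label{lem kappa}
If $2j<p-1$, then $\kappa_j(\mu)\equiv0\pmod p$ for at most $3j$ integers $0\le\mu<p$.
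\end{lem}

\begin{proof}
The sum of the $2i$th powers of the roots of $q_\mu$ is
$P_i(\mu)=\frac2{2i+1}B^{(1)}_{2i+1}\big(\frac{\mu+1}2\big)$. This is a polynomial of degree $2i+1$,
with $p$-integral coefficients for $i\le j$, and $P_1=(\mu^3-\mu)/12$. We have
$\sum_j\kappa_jt^j=\exp\big(-\sum_{i\ge1}P_it^i/(2i)\big)$. Hence $\kappa_j$ is a polynomial over $\Z_p$
of degree $3j$, whose leading coefficient $(-1/24)^j/j!$ is a unit.
\end{proof}

For a full pair put
\begin{equation}
\label{mu}
\mu_i=s-1+d_{i+1}+\dots+d_J,\qquad i=0,\dots,J .
\end{equation}
By \eqref{sum d} we have $\mu_0=n_0-1$.

\begin{defn}
\label{def N}
A full pair is called \emph{nondegenerate} if $\kappa_{\fl{\mu_i/2}}(\mu_0)\not\equiv0\pmod p$ for
$i=1,\dots,J$.
\end{defn}

The same condition for $i=0$ holds automatically, because the roots of $q_{\mu_0}$ are distinct
modulo~$p$.

\begin{thm}
\label{thm centre}
Let $m$ be odd and let $(m,p)$ be a nondegenerate full pair of type $(J,s)$. Assume that $n_1\ge2J$ and
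$d_1,\dots,d_J\ge5$. Then the roots $\alpha$ of $b_m$ with $0<v(\alpha-x_m)<1/2$ are the roots of $J$
irreducible polynomials over $\Q_p$, whose degrees $L_1,\dots,L_J$ satisfy
\[
(d_i-2)\,p^{i-1}\le L_i\le2p^i .
\]
\end{thm}

\begin{proof}
Write $f(y)=b_m'(x_m+y)=\sum_{N=1}^m a_Ny^{N-1}\in\Z_p[y]$. Since $b_m(x_m)=0$, we have
\begin{equation}
\label{F}
p^Jb_m(x_m+y)=\sum_{N=1}^m\frac{p^Ja_N}N\,y^N .
\end{equation}
Put $M=\fl{m/p}$. Notice that $p\nmid m$ and $x_m\equiv(\mu_0-1)/2\pmod p$. By \eqref{basic},
\[
f(y)\equiv m\,(y^p-y)^M\,q_{\mu_0}(y)\pmod p .
\]

First we locate some unit coefficients of $f$. Let $\cC$ be the Cartier operator on $\F_p[y]$,
\[
\cC\Big(\sum_N c_Ny^{N-1}\Big)=\sum_Nc_{pN}y^{N-1}.
\]
It satisfies $\cC(g^ph)=g\,\cC(h)$. If $Q=\sum_{j<p}\beta_jy^j$ and $0\le n\le p-1$, then expansion of
$(y^p-y)^n$ gives
\[
\cC\big((y^p-y)^nQ\big)=\sum_{j=0}^n(-1)^{n-j}\binom nj\,\beta_{j+p-1-n}\,y^j .
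\]
All the binomial coefficients here are nonzero in $\F_p$. By induction on $i$,
\[
\cC^if=(y^p-y)^{\fl{M/p^i}}\,Q_i,\qquad i=0,\dots,J,
\]
where the coefficient of $y^j$ in $Q_i$ is a nonzero multiple of the coefficient of
$y^{j+d_1+\dots+d_i}=y^{j+\mu_0-\mu_i}$ in $q_{\mu_0}$. By nondegeneracy, $Q_i$ vanishes at $0$ to the
order $\epsilon_i\in\{0,1\}$, where $\epsilon_i\equiv\mu_i\pmod2$. So the least multiple $N$ of $p^i$
for which $a_N$ is a unit is
\[
N_i=p^i\big(\fl{M/p^i}+1+\epsilon_i\big)\le M+2p^i .
\]

Now let $\tau(N)=J+v(a_N)-v(N)$ be the valuation of the $N$th coefficient in \eqref{F}. We have
$v(N)\le J$, so $\tau(N)\ge0$. The last digit of $N_0$ is $n_1+1+\epsilon_0\ne0$. Hence $\tau(N_0)=J$.

Let $V_i$ be the least $N\ge N_0$ with $\tau(N)\le J-i$. Then $V_0=N_0$. For $i\ge1$, the number $V_i$
is a multiple of $p^i$ with $M<V_i\le N_i$. The least multiple of $p^i$ exceeding $M$ is
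$M+1+d_1+d_2p+\dots+d_ip^{i-1}$. Therefore
\[
M+d_ip^{i-1}<V_i\le M+2p^i .
\]
The numbers $L_i=V_i-V_{i-1}$ satisfy the stated inequalities. In particular,
$3\le L_1<L_2<\dots<L_J$ and $\tau(V_i)=J-i$.

It remains to consider $N<N_0$. The polynomial $f$ has $N_0-1$ roots of positive valuation, and by
\eqref{basic} they all lie in $p\Z_p$. Hence $v(a_N)\ge N_0-N$. If $p\mid N$, then
$N_0-N>n_1\ge2J\ge2v(N)$. In all cases
\[
\tau(N)\ge J+(N_0-N)/2 .
\]
So the descending part of the Newton polygon of \eqref{F} consists of sides of slope at most $-1/2$,
followed by the sides which join the points $(V_i,J-i)$, $i=0,\dots,J$. The latter have height one and
lengths $L_i$. The theorem follows.
\end{proof}

\section{Good primes}
\label{sec 5}

\subsection{Suitable pairs}

Let $r\in\{3,6,7\}$ and $J=r-1$. For large $X$ put
\[
P=X^{1/r},\qquad \eta=P^{-1/50},\qquad S=\fl{P^{1/3}},\qquad I=(X,X+\eta X]\cap\Z .
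\]
Let $\cP$ be the set of primes in the interval $\big((1+\eta)P,\,(1+\eta+\eta^3)P\big]$. By Huxley's
theorem \cite{Hu}, for fixed $\theta\in(7/12,1)$ the interval $(x,x+x^\theta]$ contains asymptotically
$x^\theta/\log x$ primes. Hence $|\cP|\asymp\eta^3P/\log P$.

Let $\chi_p$ be the characteristic function of the integers whose least nonnegative residue modulo
$p-1$ lies in $[2,S+1]$. Braces denote fractional parts.

\begin{defn}
A pair $(m,p)\in I\times\cP$ is called \emph{suitable} if $\chi_p(m)=1$ and
\[
\Big\{\frac m{p^2}\Big\}\in\Big(\frac23,\frac34\Big),
\qquad
\Big\{\frac m{p^{i+1}}\Big\}\in(1-2\eta,\,1-\eta)\quad\text{for } 2\le i\le J-1 .
\]
\end{defn}

\begin{lem}
\label{lem suit}
A suitable pair is full of type $(J,s)$ with $2\le s\le S+1$, and
\begin{equation}
\label{digits}
d_0\ge p/3,\qquad p/5\le d_1\le p/3,\qquad d_i\asymp p^{49/50}\quad\text{for } 2\le i\le J .
\end{equation}
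\end{lem}

\begin{proof}
The choice of $I$ and $\cP$ gives $1-(r+1)\eta\le m/p^r\le1-(r-2)\eta$. Hence $m<p^{J+1}$ and
$d_J\asymp\eta p$. The bounds for $d_1,\dots,d_{J-1}$ follow from $n_i=\fl{p\{m/p^{i+1}\}}$.

Let $s\in[2,S+1]$ be the residue of $m$ modulo $p-1$. The integer
\[
\sigma(m)-J(p-1)=n_0-d_1-\dots-d_J
\]
lies in $(-p/2,\,p-1)$ and is congruent to $s$ modulo $p-1$. So it equals $s$. The bound for $d_0$
follows from \eqref{sum d}.
\end{proof}

\subsection{A mean square estimate}

Let $\ee(x)$ denote the standard character of $\mathbb R/\Z$. For
$h=(h_1,\dots,h_{J-1})\in\Z^{J-1}$ put
\[
\theta_h(t)=\sum_{i=1}^{J-1}\frac{h_i}{t^{i+1}},
\qquad
U_h(m)=\sum_{p\in\cP}\chi_p(m)\,\ee\big(m\,\theta_h(p)\big),
\qquad
E=\sum_{p\in\cP}\frac S{p-1}.
\]

\begin{lem}
\label{lem var}
We have
\[
\sum_{m\in I}|U_0(m)-E|^2\ll|I|\,S\log P .
\]
If $0<\max_i|h_i|\le\eta^{-2}$, then $\sum_{m\in I}|U_h(m)|^2\ll|I|\,S$.
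\end{lem}

\begin{proof}
For $p,p'\in\cP$ put $g=\gcd(p-1,p'-1)$ and $L=(p-1)(p'-1)/g$. The product $\chi_p\chi_{p'}$ is the
characteristic function of $S^2/g+O(S)$ classes modulo $L$. Therefore
\[
\sum_{m\in I}\Big(\chi_p(m)-\frac S{p-1}\Big)\Big(\chi_{p'}(m)-\frac S{p'-1}\Big)
\ll\frac{|I|\,Sg}{P^2}+S^2 .
\]
We have $\sum_{a,b\le2P}\gcd(a,b)\ll P^2\log P$ and $P^2S\ll\eta P^3\ll|I|$. Summation over $p$ and $p'$
gives the first estimate.

Let $h\ne0$ and expand $|U_h|^2$. The terms $p=p'$ contribute $O(|I|S)$. On $[P,2P]$ the first nonzero
term of $\theta_h'(t)$ dominates the others, so $\theta_h'$ has constant sign and
$P^{-r}\ll|\theta_h'|\ll\eta^{-2}P^{-3}$. For $p\ne p'$ the difference
$\Delta=\theta_h(p)-\theta_h(p')$ thus satisfies
\[
|p-p'|/X\ll|\Delta|\ll\eta P^{-2}.
\]
In particular, $|L\Delta|<1/2$. The sum of $\ee(m\Delta)$ over the members of $I$ in one class modulo
$L$ is a geometric progression, and is bounded by $1/|L\Delta|\ll Xg/(P^2|p-p'|)$. Since $g$ divides
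$p-p'$, the terms $p\ne p'$ contribute
\[
\ll\frac X{P^2}\sum_{p\ne p'}\Big(\frac{S^2}{|p-p'|}+S\Big)
\ll\frac X{P^2}\big(|\cP|\,S^2\log P+|\cP|^2S\big)\ll\eta^3XS .
\]
This is $O(|I|S)$.
\end{proof}

Put
\[
\cM=\eta^{J-2}\,\frac{S\,|\cP|}P .
\]
Since $J\le6$, we have $\cM\gg\eta^7S/\log P\gg P^{0.19}$.

\begin{cor}
\label{cor suit}
For all $m\in I$ with $O(\eta|I|)$ exceptions, there are $\gg\cM$ primes $p\in\cP$ such that $(m,p)$ is
suitable.
\end{cor}

\begin{proof}
Fix nonzero smooth functions $\varphi_1$ and $\varphi$ with values in $[0,1]$, supported in $(2/3,3/4)$
and $(1,2)$ respectively. Put $\varphi_i(x)=\varphi((1-x)/\eta)$ for $2\le i\le J-1$, and extend all
$\varphi_i$ from $[0,1]$ by periodicity. The number of primes in question is at least
\[
W(m)=\sum_{p\in\cP}\chi_p(m)\prod_{i=1}^{J-1}\varphi_i\Big(\frac m{p^{i+1}}\Big)=\sum_h\gamma_h\,U_h(m),
\qquad
\gamma_h=\prod_i\widehat\varphi_i(h_i).
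\]
For $i\ge2$ and any $C$ we have $\widehat\varphi_i(n)\ll_C\eta\,(1+\eta|n|)^{-C}$, and
$\widehat\varphi_1(n)\ll_C(1+|n|)^{-C}$. Hence $\sum_h|\gamma_h|\ll1$, and the terms with
$\max_i|h_i|>\eta^{-2}$ contribute $O(1)$ to $W(m)$. Also $\gamma_0E\asymp\cM$. By Lemma \ref{lem var}
and the triangle inequality,
\[
\sum_{m\in I}|W(m)-\gamma_0E|^2\ll|I|\,S\log P .
\]
So the proportion of $m\in I$ with $W(m)<\gamma_0E/2$ is
\[
\ll\frac{S\log P}{\cM^2}\ll\frac{(\log P)^3}{\eta^{14}S}\ll P^{-4/75}(\log P)^3\ll\eta .
\qedhere
\]
\end{proof}

\subsection{Existence of good primes}

\begin{lem}
\label{lem bad}
Let $r\in\{6,7\}$. The number of suitable pairs which fail to be both Eisenstein and nondegenerate is
$O(\eta\cM|I|)$.
\end{lem}

\begin{proof}
Fix $p\in\cP$. A block is determined by $d_3,\dots,d_J$. By \eqref{digits}, the integers $m$ with
$(m,p)$ suitable lie in $O((\eta p)^{J-2})$ blocks. Fix one of them. By Theorem \ref{thm count E},
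summed over $s$, it contains $O(S^3p)$ such integers for which $(m,p)$ is not an Eisenstein pair.

Next fix $s$ and $d_2$, in one of $O(S\eta p)$ ways. By \eqref{mu} this determines
$\mu_1,\dots,\mu_J$, and these numbers are $O(\eta p)$. The integer $m$ is then determined by $\mu_0$,
because $n_0=\mu_0+1$ and $d_1=\mu_0-\mu_1$. By Lemma \ref{lem kappa}, nondegeneracy fails for
$O(\eta p)$ values of $\mu_0$. This gives $O(S\eta^2p^2)$ integers in the block.

Since $S^3p\ll S\eta^2p^2$, the total number of pairs is $\ll|\cP|\,S\,\eta^JP^J\asymp\eta\cM|I|$.
\end{proof}

\begin{thm}
\label{thm primes}
Let $r\in\{3,6,7\}$ and $J=r-1$. For all $m\le Y$ with $O(Y^{1-1/350})$ exceptions, there are at least
$m^{1/50}$ primes $p\asymp m^{1/r}$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] The pair $(m,p)$ is full of type $(J,s)$ with $s\ll p^{1/3}$, and \eqref{digits} holds.
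\item[\textup{(ii)}] If $r\in\{6,7\}$, then $(m,p)$ is a nondegenerate Eisenstein pair.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{lem suit}, Corollary \ref{cor suit}, and Markov's inequality together with Lemma
\ref{lem bad}. They show that all $m\in I$ with $O(\eta|I|)$ exceptions have $\gg\cM$ such primes. We have
$\cM\gg X^{0.19/7}$ and $0.19/7>1/50$. Also $\eta\le X^{-1/350}$. It remains to cover the large integers
up to $Y$ by consecutive intervals $I$.
\end{proof}

\section{Irreducibility}
\label{sec 6}

\subsection{Main theorem}

\begin{thm}
\label{thm main}
The number of $m\le Y$ for which $b_m^*(x)$ is reducible over $\Q$ is $O(Y^{1-1/350})$. In other words,
outside a set of this size, $B_m^{(m)}(x)$ is irreducible for even $m$, and $B_m^{(m)}(x)/(2x-m)$ is
irreducible for odd $m$.
\end{thm}

\begin{proof}
Let $m$ be large and not exceptional in Theorem \ref{thm primes} for any of $r=3,6,7$.

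First take a prime $p$ for $r=3$. By Lemma \ref{lem infty}, the polynomial $b_m^*$ has an irreducible
factor over $\Q_p$ of degree
\[
e_1=m-sp^2-e_0=m-O(m^{7/9}).
\]
Hence $b_m^*$ is the product of an irreducible polynomial over $\Q$ and a monic polynomial
$D\in\Q[x]$ of degree
\begin{equation}
\label{k}
k\ll m^{7/9}.
\end{equation}
Assume that $k\ge1$.

Now let $r\in\{6,7\}$. Theorem \ref{thm primes} provides at least $m^{1/50}$ primes. By Corollary
\ref{cor deep}, one of them satisfies $\nu_p\le k/2$. Consider the $k-\nu_p$ roots $\alpha$ of $D$ with
$v_p(\alpha-x_m)<1/2$. There are three possibilities.
\begin{enumerate}
\item[(a)] The root is not integral. By Lemma \ref{lem infty} and the inequality $d_0\ge p/3$, it belongs
to one of $J$ irreducible factors over $\Q_p$, of degrees $e_i\asymp p^{i+2}$.
\item[(b)] The root is integral and lies outside the central disc. Then Lemma \ref{lem Eis} gives
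$k\ge p^J\gg m^{5/6}$. By \eqref{k} this case does not occur.
\item[(c)] The root lies in the central disc. Then $m$ is odd by Lemma \ref{lem Eis}. By Theorem
\ref{thm centre} and \eqref{digits}, the root belongs to one of $J$ irreducible factors over $\Q_p$, of
degrees $L_i$ with $p^{i-1/50}\ll L_i\ll p^i$.
\end{enumerate}
Thus $k-\nu_p$ is a sum of at least one and at most $2J$ of the numbers $e_i$, $L_i$. Since
$k/2\le k-\nu_p\le k$, there is an integer $j_r\ge1$ such that $p^{j_r-1/50}\ll k\ll p^{j_r}$. That is,
\[
\frac{j_r}r-\frac1{50r}-o(1)\le\frac{\log k}{\log m}\le\frac{j_r}r+o(1)
\qquad\text{as } m\to\infty .
\]
Comparing $r=6$ with $r=7$, we get
\[
\Big|\frac{j_6}6-\frac{j_7}7\Big|\le\frac1{300}+o(1).
\]
On the other hand, $1\le j_6\le5$ by \eqref{k}, so the left-hand side is at least $1/42$. This
contradiction shows that $k=0$.
\end{proof}

\subsection{Remarks}

\subsubsection{}
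We expect $b_m^*$ to be irreducible for every $m\ge2$. The proof does not give this, even for large $m$.
Theorem \ref{thm p2} controls how $H_m(\xi)$ modulo $p^2$ varies with $m$, but it does not determine this
value for an individual $m$.

\subsubsection{}
The exponent $1/350$ has not been optimized. The digits $n_2,\dots,n_J$ were taken close to $p$ so that
Lemma \ref{lem kappa} would apply. That lemma and Theorem \ref{thm centre} are needed only for odd~$m$.

\end{document}
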